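\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent {\it Proof:~}\ }{~\rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[2]{\noindent {\it Proof of #1}~#2: \ }{~\rule{1mm}{2mm}\medskip}

\def\esp#1{{\rm E}\left[#1\right]}
\def\prob#1{{\rm P}\!\left(#1\right)}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Asymptotic improvement of the probabilistic lower bound
for multicolour vector space Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector space Ramsey number $R_q(t;k)$ is the least $n$ such that every
$k$-colouring of the one-dimensional subspaces of $\F_q^n$ leaves some
$t$-dimensional subspace monochromatic. Write $N=(q^t-1)/(q-1)$. For large
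$t$, uniformly random colourings and their products give lower bounds of the
form $ckN/(t\ln q)$ with $c\le \frac13\ln 3+o(1)=0.366\ldots$
We show that they are not asymptotically optimal over any finite field:
$$R_q(t;k)\ \ge\ 0.39\,k\,\frac{N}{t\ln q}$$
for all $q$, all $k\ge3$ and all $t$ above an absolute constant. The basic
colouring draws one family of random hyperplanes per colour and gives each
point the colour of the family that covers it least often. In characteristic
$2$ a different construction replaces $0.39k$ by $(k-1)(\ln2-o(1))$.
\end{abstract}

\section{Introduction}
Call the one-dimensional subspaces of $\F_q^n$ its {\em points}. By a theorem
of Graham, Leeb and Rothschild \cite{glr}, there is a least integer
$n=R_q(t;k)$ such that every colouring of the points of $\F_q^n$ with $k$
colours is constant on the points of some $t$-dimensional subspace. Such a
subspace has
$$N=\frac{q^t-1}{q-1}$$
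points, and a uniformly random colouring shows that, as $t\to\infty$,
\begin{equation}\label{eq:random}
R_q(t;k)\ \ge\ (\ln k-o(1))\,\frac{N}{t\ln q}.
\end{equation}
The local lemma affects only the $o(1)$ term.

Upper bounds of tower type were obtained by Taylor \cite{ta} for $q=2$. They
have since been improved or extended by Frederickson and Yepremyan \cite{fy}
and by Bishnoi and Kucheriya \cite{bk}. The lower bound recorded in \cite{fy}
is the random one. More recent lower bounds concern fixed $t$ and many
colours. F\"uhrer and Taranchuk \cite{ft} treat $t=2$. Bishnoi, Cames van
Batenburg and Ravi \cite{bcr} prove $R_q(t;k)>tk-O_t(1)$ for $t\ge3$ by means
of a product construction. Applied to \eqref{eq:random}, their construction
replaces $\ln k$ by $\ln k_1+\cdots+\ln k_r$ for any partition
$k=k_1+\cdots+k_r$. This is the best bound for large $t$ that we can extract
from the literature. Since $(\ln j)/j\le(\ln3)/3$ for every positive integer
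$j$, it never exceeds
\begin{equation}\label{eq:product}
\Big(\frac{\ln 3}{3}+o(1)\Big)\,k\,\frac{N}{t\ln q},
\qquad \frac{\ln 3}{3}=0.3662\ldots
\end{equation}

Are uniform colourings and their products asymptotically optimal? A constant
factor in the dimension is a power of the number of points, so this is the
counterpart of asking for an exponential improvement of the random bound for
graph Ramsey numbers. In this paper we show that the answer is negative over
{\bf every} finite field and for every number of colours $k\ge3$.

Some of the ideas have precedents for graphs. Ma, Shen and Xie \cite{msx}
found that weak geometric correlations can make cliques rarer than they are in
a binomial random graph. Hunter, Milojevi\'c and Sudakov \cite{hms} gave a
Gaussian version, and Campos and Pohoata \cite{cp} a multicolour application.
Our gain also comes from weak correlations. We produce them with sets defined
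by counting hyperplanes, which are relatives of Ruzsa's niveau sets
\cite{ru,gr}. Our second construction follows Conlon and Ferber \cite{cf} in
ruling out some colours by algebra and the rest by chance.

\medskip

Section~\ref{sec:overview} recalls the first moment argument, states the main
result (Theorem~\ref{th:main}) and gives a short construction that does better
in small characteristic (Theorem~\ref{th:simple}). Section~\ref{sec:general}
treats all fields. After an informal sketch in section~\ref{sec:preview}, we
reduce Theorem~\ref{th:main} in section~\ref{sec:reducing} to an estimate for
a single subspace, which is proved in section~\ref{sec:proof}.
Section~\ref{sec:comments} discusses the limits of the method.

\section{Overview of the method, small characteristic}\label{sec:overview}
\setcounter{subsection}{-1}
\subsection{The probabilistic bound and its improvement}
Throughout, $t\ge2$ and $W$ denotes a $t$-dimensional subspace of $\F_q^n$.
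We write $x\in W$ when $x$ is one of its $N$ points.

\begin{lemma}\label{lem:first}
Let $E\ge0$. Suppose that for every $n\ge t$ there is a random $k$-colouring
of the points of $\F_q^n$ under which each $W$ is monochromatic with
probability at most $e^{-E}$. Then $R_q(t;k)>E/(t\ln q)$.
\end{lemma}

\begin{proof}
Let $n=\lfloor E/(t\ln q)\rfloor$. We must show that $R_q(t;k)>n$, which is
clear if $n<t$. Otherwise there are fewer than $q^{tn}\le e^E$ subspaces $W$,
so the expected number of monochromatic ones is less than $1$.
\end{proof}

The uniform colouring has $E=(N-1)\ln k$, which gives \eqref{eq:random}. The
product construction of \cite{bcr} reads as follows.

\begin{lemma}\label{lem:product}
$R_q(t;k+k')-1\ \ge\ (R_q(t;k)-1)+(R_q(t;k')-1)$.
\end{lemma}

\begin{proof}
Take colourings of spaces $V$ and $V'$ with disjoint palettes and with no
monochromatic $t$-dimensional subspace. In $V\oplus V'$, give the point spanned
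by $(v,v')$ the colour of $v'$ if $v'\ne0$, and the colour of $v$ otherwise. A
monochromatic subspace either lies in $V$, or meets $V$ trivially and projects
injectively to a monochromatic subspace of $V'$. In both cases its dimension
is less than $t$.
\end{proof}

Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $t_0$ such that, for every prime power $q$,
every $k\ge3$ and every $t\ge t_0$,
$$R_q(t;k)\ \ge\ 0.39\,k\,\frac{N}{t\ln q}.$$
\end{theorem}

We shall keep Lemmas~\ref{lem:first} and~\ref{lem:product} and change only the
distribution of the colouring. The one geometric fact we exploit is that a
subspace of small codimension cannot avoid $W$. It is easiest to use modulo
the characteristic.

\subsection{The case of small characteristic}\label{sec:simple}
Let $p$ be the characteristic of $\F_q$ and let $n\ge t$. For a subspace $U$
of codimension $t-1$, let $f_U$ be the $\F_p$-valued function equal to $0$ on
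the points of $U$ and to $1$ on all other points. Let $\mathcal C$ be the
$\F_p$-span of the functions $f_U$.

\begin{lemma}\label{lem:code}
The restrictions to $W$ of the members of $\mathcal C$ are exactly the
$p^{N-1}$ functions $f$ with $\sum_{x\in W}f(x)=0$.
\end{lemma}

\begin{proof}
The number of points of a nonzero subspace is $1$ modulo $p$. Since
$U\cap W\neq\{0\}$, every $f_U$ sums to zero on $W$. Conversely, each point
$x\in W$ equals $U\cap W$ for some $U$, and then $f_U$ restricts to
$1-\one_x$. The differences $\one_x-\one_y$ of these restrictions span the
functions of sum zero.
\end{proof}

Choose $f_1,\ldots,f_j$ independently and uniformly in $\mathcal C$. Give $x$
the colour $(i,f_i(x))$, where $i$ is the least index with $f_i(x)\ne0$, and
the colour $0$ if there is no such index. This uses $1+j(p-1)$ colours.

No $W$ can be monochromatic in a colour $(i,\alpha)$, for then
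$\sum_{x\in W}f_i(x)=N\alpha=\alpha\ne0$. (This is an argument of
Chevalley--Warning type. It is used for quadrics in \cite{bcr}.) By
Lemma~\ref{lem:code}, $W$ is monochromatic in colour $0$ with probability
$p^{-j(N-1)}$. Lemma~\ref{lem:first} now gives:

\begin{theorem}\label{th:simple}
If $q$ is a power of the prime $p$, then for all $t\ge2$ and $k\ge2$,
$$R_q(t;k)\ >\ \Big\lfloor\frac{k-1}{p-1}\Big\rfloor\,\ln p\ \frac{N-1}{t\ln q}.$$
\end{theorem}

For large $k$ and $t$ this exceeds \eqref{eq:product} by a factor of about
$1.89$ when $p=2$, about $1.5$ when $p=3$ and about $1.1$ when $p=5$. For
$p\ge7$ it gives no improvement, because each colour that is ruled out covers
only a fraction $1/p$ of the remaining points. To reach every field we shall
count intersections over the reals.

\section{A colouring for every finite field}\label{sec:general}
\subsection{Preview}\label{sec:preview}
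Take $k$ families of $D$ random hyperplanes, and give each point the colour of
the family that covers it least often. If $W$ is monochromatic in colour $1$,
then on average over $W$ family $1$ covers less than the others. But all
hyperplanes that do not contain $W$ meet it in the same number of points. The
average covering of $W$ by family $c$ therefore depends only on the number
$a_c$ of its hyperplanes that contain $W$.

The covering numbers on $W$ thus split into a mean, governed by $a_c$, and a
fluctuation of sum zero (Lemma~\ref{lem:split}). The fluctuation can be
treated as Gaussian (Lemmas~\ref{lem:gauss} and~\ref{lem:poisson}). If the
$a_c$ were Gaussian too, we would recover the probability $k^{-N}$ of the
uniform colouring. However, we choose $D$ so that the $a_c$ must deviate from
their mean by a constant factor, and in that range a Poisson variable is
harder to decrease than to increase. A monochromatic $W$ requires a large
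decrease of $a_1$ and only smaller increases of $a_2,\ldots,a_k$. For $k\ge3$
this asymmetry works in our favour.

\subsection{Reducing the problem to a single subspace}\label{sec:reducing}
Fix $k$ and let $m_k$ be the expected maximum of $k$ independent standard
normal variables. Put
\begin{equation}\label{eq:D}
D=\left\lceil\frac{m_k^2}{(k-1)^2}\cdot\frac{q^{2t}}{q-1}\right\rceil .
\end{equation}
Choose linear forms $\ell_{c,i}$ on $\F_q^n$, for $1\le c\le k$ and
$1\le i\le D$, independently and uniformly. The zero form is allowed. Let
$$H_c(x)=\#\{i:\ \ell_{c,i}\text{ vanishes on }x\},$$
and give the point $x$ a colour $c$ that minimizes $H_c(x)$, breaking ties
arbitrarily.

\begin{proposition}\label{prop:main}
Under this colouring each $W$ is monochromatic with probability at most
$e^{-(\gamma_k-o(1))N}$, where
\begin{equation}\label{eq:gamma}
\gamma_k=\ln k+\frac{m_k^2}{(k-1)^2}
\left(\frac{k(k+1)}2-(k-1)e-e^{1-k}\right).
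\end{equation}
For fixed $k$, the $o(1)$ term tends to $0$ as $N\to\infty$, uniformly in
$q$, $t$ and $n$.
\end{proposition}

We first check that this is enough.

\medskip

\begin{proofof}{Theorem}{\ref{th:main}}
The classical values of the expected maxima (see \cite{dn}) are
$$m_3=\frac{3}{2\sqrt\pi},\qquad
m_4=\frac{3}{2\sqrt\pi}\Big(1+\frac2\pi\arcsin\frac13\Big),\qquad
m_5=\frac{5}{4\sqrt\pi}\Big(1+\frac6\pi\arcsin\frac13\Big).$$
They give the following table, in which all entries are rounded down.
$$\begin{array}{c|ccccc}
k & m_k & \text{bracket in \eqref{eq:gamma}} & \ln k & \gamma_k & 0.39k\\ \hline
3 & 0.8462 & 0.428 & 1.0986 & 1.175 & 1.17\\
4 & 1.0293 & 1.795 & 1.3862 & 1.597 & 1.56\\
5 & 1.1629 & 4.108 & 1.6094 & 1.956 & 1.95
\end{array}$$
Since $N\ge q^{t-1}$, both $N$ and $N/(t\ln q)$ tend to infinity with $t$,
uniformly in $q$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:first},
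there is therefore an absolute $t_0$ such that
$$R_q(t;k)-1\ \ge\ 0.39\,k\,\frac{N}{t\ln q}$$
for $t\ge t_0$ and $k\in\{3,4,5\}$. Every integer $k\ge3$ is a sum of members
of $\{3,4,5\}$, so Lemma~\ref{lem:product} extends the inequality to all
$k\ge3$.
\end{proofof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}
Fix $W$, and let $\xi$ range over its $N$ hyperplanes. Let $a_c$ be the number
of forms of family $c$ that vanish on all of $W$, and let $b_{c,\xi}$ be the
number whose restriction to $W$ has kernel $\xi$. The restrictions are
independent uniform linear forms on $W$. So for each $c$ these $N+1$ counts
are multinomial with total $D$, and $a_c$ and $b_{c,\xi}$ have respective means
$$\mu=Dq^{-t}\qquad\text{and}\qquad\nu=(q-1)\mu .$$
Put $\theta=\sqrt{q^t/\nu}$. From \eqref{eq:D} and $q^t\le N^2$ we get, as
$N\to\infty$,
\begin{equation}\label{eq:parameters}
\theta\to\frac{k-1}{m_k},\qquad
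\frac{\mu}{N}\to\frac{m_k^2}{(k-1)^2},\qquad
\ln D=O(\ln N).
\end{equation}

The first lemma separates the mean from the fluctuation. Let $J$ be the
$N\times N$ all-one matrix, and let $X_c$ be the vector with coordinates
$X_{c,\xi}=(b_{c,\xi}-\nu)/\sqrt\nu$.

\begin{lemma}\label{lem:split}
There is a real $N\times N$ matrix $T$, with zero row and column sums and with
$TT^{\sf T}=I-J/N$, and there are constants $\alpha$ and $\beta>0$, such that
for all $c$ and all $x\in W$,
$$H_c(x)=\alpha+\beta\Big(\frac\theta N\,a_c+(TX_c)(x)\Big).$$
\end{lemma}

\begin{proof}
Let $A$ be the point--hyperplane incidence matrix of $W$. Its row and column
sums all equal $N'=N-q^{t-1}$, and two distinct points lie in $N'-q^{t-2}$
common hyperplanes. Define
$$T=q^{1-t/2}\Big(A-\frac{N'}{N}J\Big).$$
This matrix has zero row and column sums. The product $TT^{\sf T}$ is $I$ plus
a multiple of $J$ and has zero row sums, so it equals $I-J/N$.

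Since $\sum_\xi b_{c,\xi}=D-a_c$ and $Tb_c=\sqrt\nu\,TX_c$, we have
$$H_c(x)=a_c+(Ab_c)(x)
=\frac{N'}{N}D+\frac{q^{t-1}}{N}a_c+q^{t/2-1}\sqrt\nu\,(TX_c)(x).$$
Take $\alpha=N'D/N$ and $\beta=q^{t/2-1}\sqrt\nu$, and note that
$\beta\theta=q^{t-1}$.
\end{proof}

Next comes the Gaussian estimate. Consider the convex cone
$$K=\{z\in\R^k:\ z_1\le z_c\text{ for all }c\}$$
and the vector
$$s=m_k\Big(-1,\frac1{k-1},\ldots,\frac1{k-1}\Big),
\qquad |s|^2=\frac{k\,m_k^2}{k-1}.$$
The point of the lemma is that the bound depends on the shifts $v(x)$ only
through their sum.

\begin{lemma}\label{lem:gauss}
Let $G(x)$, $x\in W$, be independent standard Gaussian vectors in $\R^k$, and
let $\bar G$ be their average. For arbitrary vectors $v(x)\in\R^k$,
$$\prob{v(x)+G(x)-\bar G\in K\text{ for all }x\in W}
\le C\,k^{-N}\exp\Big(|s|\sqrt N-\frac{|s|^2}2N+\sum_{x\in W}s\cdot v(x)\Big),$$
where $C$ depends only on $k$.
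\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $\R^k$ and put
$\Pi(y)=\prob{y+G\in K}$. This is a positive smooth function with
$\Pi(0)=1/k$. It is log-concave, by Pr\'ekopa's theorem that a convolution of
log-concave functions is log-concave \cite{pr}.

Differentiating under the integral gives
$\nabla\ln\Pi(0)=\esp{G\mid G\in K}$. The first coordinate of this vector is
the expected minimum $-m_k$. The other coordinates are equal by symmetry. The
coordinates sum to zero, because $\sum_cG_c$ is independent of the event
$G\in K$. Hence $\nabla\ln\Pi(0)=s$, and concavity gives
$\Pi(y)\le e^{s\cdot y}/k$ for all $y$. Completing the square,
\begin{equation}\label{eq:tilt}
\esp{\one_{\{y+G\in K\}}\,e^{-s\cdot G}}
=e^{|s|^2/2}\,\Pi(y-s)\le\frac1k\,e^{s\cdot y-|s|^2/2}.
\end{equation}

Let $\mathcal A$ be the event in the statement, and let $\mathcal B$ be the
event that $\bar G\in K$ and $|\bar G|\le N^{-1/2}$. The vector
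$\sqrt N\,\bar G$ is standard Gaussian and independent of the family
$(G(x)-\bar G)_x$. So $\mathcal B$ is independent of $\mathcal A$, and its
probability is a positive number $1/C$ depending only on $k$.

The cone $K$ is closed under addition. On $\mathcal A\cap\mathcal B$ we
therefore have $v(x)+G(x)\in K$ for all $x$, and also
$\sum_xs\cdot G(x)\le|s|\sqrt N$. It follows that
$$\frac{\prob{\mathcal A}}{C}\le e^{|s|\sqrt N}\prod_{x\in W}
\esp{\one_{\{v(x)+G(x)\in K\}}\,e^{-s\cdot G(x)}},$$
and \eqref{eq:tilt} finishes the proof.
\end{proof}

Poisson variables have heavier upper tails than Gaussian ones, so we cannot
simply replace one by the other in an exponentially small probability. The
last lemma shows that the excess can be absorbed in an independent shift,
which Lemma~\ref{lem:gauss} tolerates.

\begin{lemma}\label{lem:poisson}
Let $b$ be Poisson with mean $\nu$, let $U$ be independent of $b$ and uniform
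on $[-\frac12,\frac12]$, and let $f_\nu$ be the density of
$(b+U-\nu)/\sqrt\nu$. For every $\eta>0$ there is a real random variable $V$
such that, for all sufficiently large $\nu$,
$$f_\nu\le(1+2\eta)\,g\quad\text{on }\R.$$
Here $g$ is the density of the sum of $V$ and an independent standard normal
variable.
\end{lemma}

\begin{proof}
We have $f_\nu(y)=\sqrt\nu\,\prob{b=j}$, where $j$ is the integer nearest to
$\nu+y\sqrt\nu$. By Stirling's formula, $f_\nu$ tends to the standard normal
density $\phi$ uniformly on bounded intervals.

A Poisson variable of mean $\rho$ takes no value with probability greater than
$\rho^{-1/2}$. Applying this with $\rho=\nu e^\lambda$ gives, for every real
$\lambda$,
$$\prob{b=j}\le(\nu e^\lambda)^{-1/2}
\exp\big(\nu(e^\lambda-1-\lambda)-\lambda(j-\nu)\big).$$
For $\nu\ge4$ take $\lambda=\pm2/\sqrt\nu$, with the sign of $y$. Then
$|\lambda|\le1$ and $e^\lambda-1-\lambda\le\lambda^2$, so
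$f_\nu(y)\le e^{5-2|y|}$.

Let $\psi$ be the convolution of $\phi$ with the density $\frac12e^{-|y|}$. By
the triangle inequality, $\psi(y)\ge\psi(0)e^{-|y|}$. Hence $f_\nu\le\eta\psi$
outside a bounded interval that depends only on $\eta$. Inside that interval,
$f_\nu\le(1+\eta)\phi$ for large $\nu$. Thus $f_\nu\le(1+\eta)\phi+\eta\psi$
everywhere. It remains to let $V$ equal $0$ with probability
$(1+\eta)/(1+2\eta)$ and have density $\frac12e^{-|y|}$ otherwise.
\end{proof}

\begin{proofof}{Proposition}{\ref{prop:main}}
Write $a=(a_1,\ldots,a_k)$. For an array $Y=(Y_{c,\xi})$, write $(TY)(x)$ for
the vector of $\R^k$ with coordinates $(TY_c)(x)$. By Lemma~\ref{lem:split},
if $W$ is monochromatic in colour $1$ then the event
$$\mathcal E=\Big\{\frac\theta N\,a+(TX)(x)\in K\text{ for all }x\in W\Big\}$$
occurs. The corresponding events for the other colours have the same
probability.

From now on let all the $a_c$ and $b_{c,\xi}$ be independent Poisson
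variables, with means $\mu$ and $\nu$. Since $\mu+N\nu=D$, the true
distribution is obtained by conditioning each of the $k$ totals to equal $D$.
Each total does so with probability at least $1/(3\sqrt D)$. Therefore
\begin{equation}\label{eq:step1}
\prob{W\text{ is monochromatic}}\le k(3\sqrt D)^k\,\prob{\mathcal E}
=e^{o(N)}\,\prob{\mathcal E}.
\end{equation}

We now smooth the counts. Let the $U_{c,\xi}$ be uniform on
$[-\frac12,\frac12]$, independent of each other and of the counts, and put
$\tilde X=X+U/\sqrt\nu$. The rows of $T$ have norm at most $1$. By Hoeffding's
inequality, each of the $kN$ numbers $(TU_c)(x)/\sqrt\nu$ exceeds $\nu^{-1/4}$
in absolute value with probability at most $2e^{-2\sqrt\nu}$. Now $\nu\ge\mu$,
and $\mu$ is of order $N$ by \eqref{eq:parameters}. So for large $N$, with
probability at least $1/2$ none of these numbers is that large, and this event
is independent of $\mathcal E$. With $\omega=(-2\nu^{-1/4},0,\ldots,0)$ we
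obtain
\begin{equation}\label{eq:step2}
\prob{\mathcal E}\le
2\,\prob{\frac\theta N\,a+\omega+(T\tilde X)(x)\in K\text{ for all }x\in W}.
\end{equation}

Fix $\eta>0$. The $kN$ entries of $\tilde X$ are independent, have density
$f_\nu$, and are independent of $a$. By Lemma~\ref{lem:poisson}, for large $N$
we may replace $\tilde X$ in \eqref{eq:step2} by $V+\Gamma$ at the cost of a
factor $(1+2\eta)^{kN}$. Here $\Gamma$ is an array of independent standard
normal variables, $V$ is an array of independent copies of the variable of
that lemma, and $a,V,\Gamma$ are independent.

Condition on $a$ and $V$. Since $TT^{\sf T}=I-J/N$, the family
$((T\Gamma)(x))_x$ has the same distribution as the family $(G(x)-\bar G)_x$
of Lemma~\ref{lem:gauss}. We apply that lemma with
$$v(x)=\frac\theta N\,a+\omega+(TV)(x).$$
The columns of $T$ sum to zero, so $\sum_xv(x)=\theta a+N\omega$, whatever the
value of $V$. Also $s\cdot\omega=o(1)$. Averaging over $a$ and $V$ gives
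\begin{equation}\label{eq:step3}
\prob{\mathcal E}\le(1+2\eta)^{kN}\,k^{-N}
\exp\Big(-\frac{|s|^2}{2}N+o(N)\Big)\,\esp{e^{\theta s\cdot a}}.
\end{equation}

By \eqref{eq:parameters}, $\theta s$ tends to $(1-k,1,\ldots,1)$, and so
$$\frac1N\ln\esp{e^{\theta s\cdot a}}
=\frac\mu N\sum_{c=1}^k\big(e^{\theta s_c}-1\big)
\ \longrightarrow\ \frac{m_k^2}{(k-1)^2}\big(e^{1-k}+(k-1)e-k\big).$$
On the other hand,
$$\frac{|s|^2}2=\frac{m_k^2}{(k-1)^2}\cdot\frac{k(k-1)}2 .$$
Substituting these in \eqref{eq:step3} and using \eqref{eq:step1}, we find
that $W$ is monochromatic with probability at most
$$(1+2\eta)^{kN}e^{-(\gamma_k-o(1))N}.$$
All error terms are bounded in terms of $N$, $k$ and $\eta$ alone. Since
$\eta$ is arbitrary, the proposition follows.
\end{proofof}

\section{Comments}\label{sec:comments}
The constant $0.39$ was chosen to hold for all $k\ge3$ at once. For $k=4$,
Proposition~\ref{prop:main} replaces $\ln4=1.386\ldots$ by $1.597$, a gain of
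$15\%$. Products of this colouring give the constant $0.399$ for large $k$.
We have not tried to optimize the choice of $D$, or the point at which the
tangent to $\ln\Pi$ is taken.

Our results improve the leading constant and not the order of growth: they do
not decide whether $R_q(t;k)$ is $O_{q,k}(q^t/t)$. Nor do they improve the
bound for two colours. When $k=2$ the decrease of $a_1$ is matched by an equal
tilt of $a_2$ in the opposite direction, and the bracket in \eqref{eq:gamma}
is $3-e-e^{-1}<0$.

\end{document}
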